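# Generic spiralling of conformal geodesics, and a criterion for spiralling CR chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on a closed manifold of dimension at least four with non-zero Euler characteristic, an open dense set of metrics has conformal geodesics that spiral into a point. In dimension three we find a conformally invariant obstruction to spiralling and determine all spiral points of a generic metric. These results answer two questions of Kamiński. We also show that a point can attract an open set of conformal geodesics exactly in dimensions at least five. Finally, we show that the spiralling of chains on CR 3-manifolds is governed by the obstruction function of Fefferman's Monge–Ampère equation.

## 1. Introduction

Let $(M^n,g)$, $n\ge3$, be a smooth Riemannian manifold with Schouten tensor $P$. A unit-speed curve with velocity $u$ and acceleration $a=\nabla_uu$ is a *conformal geodesic* if
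$$\nabla_ua=-|a|^2u+Pu-P(u,u)u.\tag{1}$$
As unparametrised curves, these depend only on the conformal class [BE]. A conformal geodesic *spirals into* $p$ if it converges to $p$ as its arclength $s$ tends to infinity. Its curvature $\kappa=|a|$ then tends to infinity, since otherwise a sequence of its time translates would converge to a constant curve of unit speed.

### Previous work

Friedrich asked whether spirals exist. Tod [T] excluded them for Einstein metrics and conjectured that they never occur. A proof was published in [CDT], but Kamiński [K] found a counterexample, and an erratum followed in 2026. Kamiński's three-dimensional metric is built around a prescribed curve. He reports an observation of Tod and Dunajski that similar constructions give analytic examples in all dimensions. He then asks whether spirals are generic, and whether the non-vanishing of some conformal invariant excludes them at a given point.

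In CR geometry, Fefferman [F] found chains that spiral into the origin of $\operatorname{Im}w=|z|^2+(\operatorname{Re}w)|z|^8$. Spiralling chains are also the subject of Farris's thesis [Fa], which I have not been able to consult.

Marugame [M] showed that three-dimensional conformal geodesics are projections of chains, and deduced that they are variational; see also [KMS]. We use the variational structure of both families of curves.

### Results

**Theorem A.** *Let $M^n$ be closed.*

1. *If $n\ge4$ and $\chi(M)\ne0$, there is a $C^4$-open, $C^\infty$-dense set of metrics that have at least $\frac n2|\chi(M)|$ spirals with distinct limiting osculating planes.*
2. *For every $n\ge3$, the metrics with a spiral contain a $C^\infty$-open, $C^2$-dense set.*

In particular, Tod's conjecture fails for a generic metric on $S^4$.

Theorem A rests on a local criterion. Our conventions are $R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$ and $R=W+P\circ g$, where
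$$(S\circ T)(U,V)Z=S(V,Z)TU-S(U,Z)TV+T(V,Z)SU-T(U,Z)SV.$$
The Cotton tensor is $C(U,V)=(\nabla_UP)V-(\nabla_VP)U$.

Let $\pi:G\to M$ be the bundle of oriented tangent 2-planes. For $\Pi\in G$ with oriented orthonormal basis $e_1,e_2$, superscripts $\Pi$ and $\perp$ denote projection to $\Pi$ and $\Pi^\perp$. Indices $a,b$ run over $1,2$. Define
$$\begin{aligned}
X(\Pi)&=-\tfrac12\big(W(e_1,e_2)|_\Pi\big)^\perp\in\operatorname{Hom}(\Pi,\Pi^\perp),\\
v(\Pi)&=\tfrac18\Big(3C(e_1,e_2)^\perp-2C(e_1,e_2)^\Pi+\sum_a(\nabla_aW)(e_1,e_2)e_a\Big),\\
b(\Pi)&=-\tfrac14\sum_a\langle(\nabla_aC)(e_1,e_2),e_a\rangle .
\end{aligned}$$
All three change sign with the orientation of $\Pi$. The field $X$ is tangent to the fibres $G_p$. Up to a constant factor it is the Hamiltonian field of $K(\Pi)=\langle W(e_1,e_2)e_2,e_1\rangle$ for the standard Kähler form of $G_p$. At a zero of $X$, let $A$ denote its linearisation along the fibre.

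**Theorem B.** *Let $n\ge4$ and $\Pi\in G_p$. Suppose that $X(\Pi)=0$, $v(\Pi)=0$, $b(\Pi)>0$, and that $A$ has simple eigenvalues. Then a conformal geodesic spirals into $p$, with osculating planes tending to $\Pi$ and $\kappa^3\sim\frac32b(\Pi)s$.*

In dimension three, orient $M$ locally and define the Cotton–York tensor by $Y(e_1\times e_2)=C(e_1,e_2)$. It is symmetric, trace-free, and conformally invariant up to scale. For a unit vector $\nu$, let $\zeta_\nu$ be the vector dual to $(\nabla_\bullet Y)(\nu,\nu)$.

**Theorem C.** *Let $n=3$.*

1. *If a conformal geodesic spirals into $p$, there are a unit vector $\nu\in T_pM$ and $\mu\in\mathbb R$ with*
$$Y\nu=0,\qquad\zeta_\nu=\mu\nu.\tag{2}$$
*In particular, $\det Y(p)\neq0$ excludes spirals into $p$.*
2. *If (2) holds with $\mu\ne0$, a conformal geodesic spirals into $p$.*
3. *For a $C^\infty$-open dense set of metrics on a closed 3-manifold, (2) has finitely many solutions, and their base points are exactly the spiral points.*

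On a non-round Berger sphere, symmetry forces $Y$ to have eigenvalues $y,y,-2y$ with $y\ne0$. So an open set of metrics on $S^3$ has no spirals.

**Theorem D.**

1. *If $n=3$, the initial data $(x,u,a)$ of spirals have measure zero. If $n=4$, those spiralling into a given point have measure zero.*
2. *Every closed manifold of dimension $n\ge5$ carries a non-empty $C^\infty$-open set of metrics for which a non-empty open set of conformal geodesics spirals into one point.*

Now let $M^3$ be a smooth strictly pseudoconvex CR manifold with contact distribution $H$. Let $\mathcal O$ be its *obstruction function*, a non-zero multiple of the coefficient $A^0_{4\bar4}$ in Moser's normal form. For boundaries in $\mathbb C^2$, it is the obstruction to boundary smoothness of the solution of Fefferman's Monge–Ampère equation [G, CE]. A chain *spirals into* $p$ if it converges to $p$ at an end of its maximal interval of existence.

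**Theorem E.** *If a chain spirals into $p$, then $\mathcal O(p)=0$ and $d\mathcal O|_{H_p}=0$. Conversely, if these equations hold and $d\mathcal O_p\ne0$, a chain spirals into $p$.*

This explains Fefferman's example, which is rotationally symmetric and has $A^0_{4\bar4}=\operatorname{Re}w$ along $z=0$. It also gives a spiral whenever $\{\mathcal O=0\}$ has a compact regular component of non-zero Euler characteristic, because such a surface is somewhere tangent to $H$.

We do not obtain a necessary condition for spiralling when $n\ge4$, and we do not treat indefinite signature.

The proofs use Kruskal's method of averaging over a fast rotation [Kr]. Arnold and Asselle–Benedetti applied this idea to magnetic flows on surfaces; see [AB].

## 2. Four lemmas on averaging

Let $N\to Q$ be a principal circle bundle with generator $\partial_\varphi$ of period $2\pi$. We work on $N\times\mathbb R_r$, for small $r$ and over a relatively compact part of $Q$.

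A vector field has *degree $j$* if it equals $r^j(U+f\,r\partial_r)$ with $U$ and $f$ defined on $N$. For vector fields, $O(r^j)$ means $r^j$ times a smooth field tangent to $\{r=0\}$. For forms, it means $r^j$ times a smooth expression in $dr/r$ and forms on $N$. Let $\iota$ be rotation by $\pi$ combined with $r\mapsto-r$.

Throughout this section, $Z=\partial_\varphi+O(r)$ is an $\iota$-invariant vector field, with time variable $\tau$.

**Lemma 1.** *A diffeomorphism of the form $(y,r)\mapsto(y+O(r),r+O(r^2))$ transforms $Z$ into $\bar Z+O(r^\infty)$, where $\bar Z$ is invariant under the circle and under $\iota$.*

*Proof.* Suppose the Taylor terms of degree less than $j$ are circle-invariant. Let $Z_j$ be the next term and $\langle Z_j\rangle$ its circle average. There is a unique field $U_j$ of degree $j$ and average zero with $[\partial_\varphi,U_j]=Z_j-\langle Z_j\rangle$. Pulling back by its time-one flow gives
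$$Z+[U_j,Z]+\tfrac12[U_j,[U_j,Z]]+\cdots.$$
This replaces $Z_j$ by $\langle Z_j\rangle$ and preserves the lower terms and the $\iota$-invariance. By Borel's lemma, the infinite composition is the Taylor series of a diffeomorphism. Take $\bar Z$ to be the average of the transformed field over the circle and $\iota$. ∎

The field $\bar Z$ descends to the *reduced field* on $Q\times\mathbb R$. This is even in $r$, and hence smooth in $\varepsilon=r^2$.

**Lemma 2.** *Suppose that in coordinates $(x,w)$ on $Q$ the reduced field is*
$$\dot x=\varepsilon^kf,\qquad\dot w=\varepsilon^{k-1}\tilde f,\qquad\dot\varepsilon=-\varepsilon^{k+1}\beta,$$
*with $f,\tilde f,\beta$ smooth in $(x,w,\varepsilon)$. Assume $f(0)=0$, $\beta(0)\ne0$ and $\tilde f(x,0,0)=0$. Assume also that $A(x)=\partial_w\tilde f(x,0,0)$ is a Hamiltonian matrix with simple eigenvalues. The variable $w$ may be absent.*

*Then $Z$ has an orbit in $r>0$ along which $(x,w,\varepsilon)\to0$, in forward time if $\beta(0)>0$ and in backward time otherwise.*

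*Proof.* Take $t=-\log\varepsilon$ as the independent variable. After dividing $f$ and $\tilde f$ by $\beta$, the full system is
$$x'=f+O(\varepsilon^\infty),\qquad\varepsilon w'=\tilde f+O(\varepsilon^\infty),\qquad\varphi'=O(\varepsilon^{-k}).$$
A Hamiltonian matrix with simple eigenvalues is invertible. So we can solve recursively for a formal invariant graph $w=\sum_{j\ge1}\varepsilon^jw^{(j)}(x)$. Subtracting a smooth function with this Taylor series from $w$, we arrange $\tilde f(x,0,\varepsilon)=O(\varepsilon^\infty)$.

Next diagonalise $A(x)$ smoothly, using conjugate coordinates $w_j$ for conjugate eigenvalues. In the region $|w|=\max|w_j|\le\varepsilon$ we obtain
$$x'=Lx+E_0,\qquad w_j'=e^t\lambda_j(x)w_j+E_j,$$
$$|E_0|\le C(|x|^2+\varepsilon),\qquad|E_j|\le C|w|+C_m\varepsilon^{m+1}\quad\text{for every }m,$$
with $L$ a constant matrix. The spectrum of $A(x)$ is symmetric under $\lambda\mapsto-\bar\lambda$, so simple imaginary eigenvalues stay imaginary. Thus near $x=0$ each $j$ satisfies either $\operatorname{Re}\lambda_j\ge0$ or $\operatorname{Re}\lambda_j\le-c<0$. Put $t_j=\infty$ in the first case and $t_j=t_0$ in the second.

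Choose $\delta\in(0,1)$ such that no eigenvalue of $L$ has real part $-\delta$. On $[t_0,\infty)$, the operator $d/dt-L$ has a right inverse $\mathsf G$ that is bounded in the norm $\sup e^{\delta t}|x|$, uniformly in $t_0$. It is obtained by integrating from $t_0$ on the spectral subspace $\operatorname{Re}<-\delta$, and from $\infty$ on the complementary one.

Let $\mathcal K$ be the closed convex set of continuous paths $(x,w,\varphi)$ on $[t_0,\infty)$ with $|x|\le e^{-\delta t}$, $|w|\le e^{-mt}$ and $\varphi$ real. Map such a path to
$$\hat x=\mathsf GE_0,\qquad\hat w_j(t)=\int_{t_j}^t\exp\Big(\int_s^te^\sigma\lambda_j(x(\sigma))\,d\sigma\Big)E_j(s)\,ds,$$
with $\hat\varphi$ the integral from $t_0$ of the right side of the $\varphi$-equation. Fix $m>C+1$. For large $t_0$,
$$|\hat x|\le C'\big(e^{-\delta t_0}+e^{-(1-\delta)t_0}\big)e^{-\delta t},\qquad|\hat w_j|\le\frac{(C+1)e^{-mt}}{\min(m,\;ce^{t_0}-m)}.$$
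So the map preserves $\mathcal K$ when $t_0$ is large. In the topology of locally uniform convergence, it is continuous by dominated convergence and has relatively compact image by Arzelà–Ascoli. The Schauder–Tychonoff theorem gives a fixed point, which is the required orbit. ∎

**Lemma 3.** *Suppose the reduced field is $\varepsilon^k(F-\beta\varepsilon\partial_\varepsilon+O(\varepsilon))$, with $F$ a vector field on $Q$. If an orbit stays over a compact set and has $\varepsilon\to0$, its limit set in $Q$ is non-empty and $F$-invariant.*

*Proof.* Put $dt=\varepsilon^kd\tau$. Since $d\log\varepsilon/dt$ is bounded, $|t|\to\infty$. The projection to $Q$ satisfies $dz/dt=F(z)+o(1)$, so limits of its time translates are orbits of $F$. ∎

**Lemma 4.** *Suppose the reduced field is $V+O(r^{k+1})$, with $V$ of degree $k\geq1$. Suppose $i_Zd\alpha=0$, where $\alpha=r^{-m}(\lambda+O(r))$, $m\geq1$, and $\lambda$ is a 1-form on $Q$. Then there is a function $h$ on $Q$ with*
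$$i_V\,d(r^{-m}\lambda)=d(r^{k-m}h),\qquad(k-m)r^kh=m\lambda(V).$$

*Proof.* Lemma 1 preserves the stated form of $\alpha$. After averaging, we may assume that $\alpha$ is circle-invariant and $i_{\bar Z}d\alpha=O(r^\infty)$. Put $I=\alpha(\partial_\varphi)$, so that $i_{\partial_\varphi}d\alpha=-dI$.

Write $\bar Z=f\partial_\varphi+\tilde V$, where $\tilde V$ is a horizontal lift of the reduced field and $f=1+O(r)$. Then
$$dI=f^{-1}i_{\tilde V}d\alpha+O(r^\infty)=i_Vd(r^{-m}\lambda)+O(r^{k-m+1}).$$
The terms of degree $k-m$ give the first identity. Contracting it with $r\partial_r$ gives the second. ∎

## 3. The drift of small conformal circles

Put $r=1/\kappa$, $e_1=u$, $e_2=ra$ and $d\tau=\kappa\,ds$. Equation (1) becomes
$$\dot x=re_1,\qquad\nabla_\tau e_1=e_2,\qquad\nabla_\tau e_2=-e_1+r^2(Pe_1)^\perp,\qquad\dot r=-r^3P_{12}.\tag{3}$$
This is a field $Z$ as in Section 2, with $N$ the bundle of orthonormal pairs and $Q=G$. "Vertical" will mean tangent to the fibres over $M$, with no $\partial_r$ component.

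**Proposition 5.** *In suitable variables the reduced field of (3) is*
$$\varepsilon X+\varepsilon^2(F-b\,\varepsilon\partial_\varepsilon)+O(\varepsilon^3),\tag{4}$$
*where $F$ is a vector field on $G$ with $\pi_*F=v$.*

*The field $F$ is natural under isometries and changes sign under reversal of planes. Its vertical part is a universal linear function of $\nabla^2R$ plus a function of $R$. For the natural volume of $G$,*
$$\operatorname{div}F=\tfrac12(4-n)b\quad\text{wherever }X=0.\tag{5}$$

*Proof.* We replace $x$ by the centre $c=\exp_x(re_2)$ and transport the frame to $c$ along this geodesic. We also replace $r$ by $E^{-1/2}=r+O(r^3)$, where $E=\kappa^2-P_{11}$. This change of variables is smooth across $r=0$ and commutes with $\iota$.

The velocity $\dot c$ is the value at $t=1$ of the Jacobi field $\mathcal J$ along $\exp_x(tre_2)$ with
$$\mathcal J(0)=re_1,\quad\mathcal J'(0)=-re_1+r^3\big((Pe_1)^\perp-P_{12}e_2\big),\quad\mathcal J''=-r^2R(\mathcal J,e_2)e_2.$$
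Hence $\mathcal J=r(1-t)e_1+O(r^3)$. Insert this into $\mathcal J(1)=\mathcal J(0)+\mathcal J'(0)+\int_0^1(1-t)\mathcal J''dt$, and expand all tensors about $c$. This gives
$$\begin{aligned}\dot c={}&r^3\big[(Pe_1)^\perp-P_{12}e_2-\tfrac13R(e_1,e_2)e_2\big]\\&+r^4\big[-((\nabla_2P)e_1)^\perp+(\nabla_2P)_{12}e_2+\tfrac14(\nabla_2R)(e_1,e_2)e_2\big]+O(r^5).\end{aligned}\tag{6}$$
The transported frame satisfies $\nabla_t\nabla_\tau e_a=R(re_2,\mathcal J)e_a$. So at $c$, modulo $O(r^3)$,
$$\nabla_\tau e_1=e_2-\tfrac{r^2}2R(e_1,e_2)e_1,\qquad\nabla_\tau e_2=-e_1+r^2(Pe_1)^\perp-\tfrac{r^2}2R(e_1,e_2)e_2.\tag{7}$$
Finally, (1) gives the exact identity $dE/ds=-(\nabla_1P)_{11}$ at $x$. Expanding about $c$,
$$\dot E=-r(\nabla_1P)_{11}+r^2(\nabla^2_{2,1}P)_{11}+O(r^3).\tag{8}$$

Thus $Z=\partial_\varphi+Z_2+Z_3+Z_4+\cdots$, with $Z_2$ vertical. In Lemma 1 we have $U_1=0$, and $U_2$ is vertical. The degree-four term of $\bar Z$ is therefore $\langle Z_4\rangle$ plus a vertical field depending only on $R$. Terms of odd degree average to zero. It remains to compute three averages.

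*The plane.* By (7), the averaged velocity of $\Pi$ is $r^2$ times the map
$$z\mapsto\tfrac12\big(\langle z,e_2\rangle Pe_1-\langle z,e_1\rangle Pe_2-R(e_1,e_2)z\big)^\perp=Xz.$$

*The centre.* Let $J$ be rotation by $\pi/2$ in $\Pi$. Write $C=C(e_1,e_2)$ and $\eta=\sum_a((\nabla_aP)e_a)^\Pi$. The second and fourth moments of the unit circle are $\frac12\delta_{ab}$ and $\frac18(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})$. So the three terms of order $r^4$ in (6) have averages
$$\tfrac12C^\perp,\qquad\tfrac18(J\eta-C^\Pi),\qquad\tfrac18\Big(\sum_a(\nabla_aW)(e_1,e_2)e_a-J\eta-C\Big).$$
Their sum is $v$.

*The radius.* Put $q=\operatorname{tr}_\Pi(R(e_1,e_2)\cdot P)$. Substituting $R=W+P\circ g$ gives $q=4\sum_aP(Xe_a,e_a)=2X(\operatorname{tr}_\Pi P)$. By the Ricci identity, the average of $(\nabla^2_{2,1}P)_{11}$ is
$$-\tfrac18q+\tfrac14\sum_a\big((\nabla^2_{2,a}P)_{1a}-(\nabla^2_{1,a}P)_{2a}\big)=b-\tfrac38q.$$
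The further substitution $\varepsilon^{-1}\mapsto\varepsilon^{-1}+\frac34\operatorname{tr}_\Pi P$ removes the last term and changes $F$ by a multiple of $X$. This proves (4).

All these steps are natural. They commute with $e_1\mapsto-e_1$, which reverses (3). The coefficient of $r^4$ in (7) is a universal polynomial in curvature and its derivatives. By scaling, it is linear in $\nabla^2R$ plus quadratic in $R$. This proves the assertions about the form of $F$.

The flow (1) preserves $dx\,du\,da$. Indeed, it is the sum of three divergence-free fields: the horizontal lift of $u$, the geodesic field of the unit sphere in the variables $(u,a)$, and a translation in $a$. So $Z$ preserves $\kappa^{n-1}d\kappa$ times the volume of $N$.

After transformation and averaging, the reduced field preserves a measure
$$(1+m_1r+m_2r^2+\cdots)\,\varepsilon^{-n/2}\,\frac{d\varepsilon}\varepsilon\,d\mathrm{vol}_G$$
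to infinite order. At order $r^4$ this says $Xm_2+\operatorname{div}F-(2-\frac n2)b=0$, which gives (5). ∎

**Proof of Theorem B.** Since $A$ is invertible, there are coordinates $(x,w)$ centred at $\Pi$, with $x$ coordinates on $M$, in which $\{X=0\}=\{w=0\}$. Apply Lemma 2 to (4), with $k=2$. Along the resulting orbit $ds/d\tau\sim\varepsilon^{1/2}$, so $d(\varepsilon^{-3/2})/ds\to\frac32b(\Pi)$. Hence $s\to\infty$, and $\kappa^3\sim\varepsilon^{-3/2}\sim\frac32b(\Pi)s$. ∎

## 4. Genericity in dimension at least four

Fix $\Pi\in G_p$ and coordinates centred at $p$ in which $g=\delta+O(|x|^2)$. Add to $g$ a tensor $h$ whose components are homogeneous polynomials of degree $d\geq2$. This changes $\nabla^{d-2}R(p)$ by $\partial^{d-2}$ of the linearised curvature $-\frac12\partial^2\circ h$. Lower derivatives of $R$ at $p$ are unchanged.

For $d=2$, every algebraic curvature tensor arises. For $d\ge3$ we use
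$$h=-\frac{2(n-2)}{d!}\langle\xi,x\rangle^dS,\qquad|\xi|=1,\quad\operatorname{tr}S=0,\quad S\xi=0,\tag{9}$$
with $S$ symmetric. This changes $\nabla^{d-2}P$ and $\nabla^{d-2}W$ by $\xi^{\otimes(d-2)}$ tensored with $S$ and $((n-2)\xi\otimes\xi-\delta)\circ S$ respectively.

Let $\mathcal H$ be the span of the quartic tensors (9). An element $h\in\mathcal H$ leaves $X$ and $v$ unchanged on $G_p$. At $\Pi$ it changes $\partial_xv$ by a matrix $L_h$, and $b$ by a number $b_h$.

**Lemma 6.** *Let $n\ge4$.*

(a) *The map $W\mapsto X(\Pi)$ is onto. Some algebraic Weyl tensor $W_0$ has $X(\Pi)=0$ and $A$ with simple eigenvalues.*

(b) *Cubic perturbations change $v(\Pi)$ by an arbitrary vector.*

(c) *We have $b_h=\operatorname{tr}_\Pi L_h$, and the image of $h\mapsto L_h$ is*
$$\{L:(n-6)\operatorname{tr}_\Pi L+2\operatorname{tr}_{\Pi^\perp}L=0\}.$$

*Proof.* (a) The map is non-zero, because $K$ is non-constant when $W\neq0$. It is equivariant under $SO(2)\times O(n-2)$ and has irreducible target, so it is onto.

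For $n=4$ we have $G_p=S^2\times S^2$, and $K$ is a sum of quadratic forms given by the independent tensors $W^\pm$. Choose each with simple spectrum, with $\Pi$ corresponding to a pair of eigenvectors. Then rescale one of them to separate the eigenvalues of $A$.

For $n\ge5$, use a curvature tensor that is diagonal on the $e_i\wedge e_j$, with sectional curvatures $k_{ij}$. On the plane spanned by $e_1+\sum s_je_j$ and $e_2+\sum t_je_j$,
$$K=k_{12}+\sum_{j\ge3}\big((k_{2j}-k_{12})s_j^2+(k_{1j}-k_{12})t_j^2\big)+O(|(s,t)|^4).\tag{10}$$
Choose non-zero $\mu_3,\dots,\mu_n$ with distinct absolute values and sum zero. Put $k_{12}=0$, $k_{1j}=k_{2j}=\mu_j$ and $k_{ij}=-2(\mu_i+\mu_j)/(n-4)$. This tensor is trace-free, and the eigenvalues of $A$ are proportional to $\pm i\mu_j$.

(b) Choose the basis so that $\xi=ce_1+se_3$, and put $\sigma=Se_2\in\xi^\perp$. For $d=3$, (9) changes $C(e_1,e_2)$ by $c\sigma$ and changes $v$ by
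$$v_{\xi,S}=\tfrac c8\Big[3\sigma^\perp-2\sigma^\Pi+(1-(n-2)c^2)\sigma+\sigma_1((n-2)c\xi-e_1)+S_{11}e_2\Big].$$
Since $n\ge4$, the data $\sigma$ and $S_{11}$ are independent when $s\ne0$. Modulo the $e_2$ direction, which $S_{11}$ supplies, the bracket equals:

- $-2se_1+(n-6)ce_3$ for $\sigma=se_1-ce_3$;
- $(4-(n-2)c^2)e_j$ for $\sigma=e_j$, $j\ge4$;
- $0$ for $\sigma=e_2$.

Let $D$ be multiplication by $n-6$ on $\Pi$ and by $2$ on $\Pi^\perp$. The vectors $v_{\xi,S}$ always lie in $(D\xi)^\perp$, and they fill it for generic $\xi$. These hyperplanes vary with $\xi$, which proves (b).

(c) For $d=4$ we have $L_h=v_{\xi,S}\otimes\xi$ and $b_h=-\frac14c^2\sigma_1=\operatorname{tr}_\Pi L_h$. Each $L_h$ is orthogonal to $D$. If a matrix $D'$ is orthogonal to every $L_h$, then $D'\xi\wedge D\xi=0$ for generic $\xi$, and hence for all $\xi$. Since $\operatorname{rank}D\ge2$, it follows that $D'$ is a multiple of $D$. ∎

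**Proof of Theorem A(1).** The pair $\Xi_g=(X,v)$ is a section of $\ker\pi_*\oplus\pi^*TM\cong TG$. Call $g$ *good* if every zero of $\Xi_g$ is transverse and has $b\cdot\operatorname{disc}A\ne0$, where $\operatorname{disc}$ is the discriminant of the characteristic polynomial. This is a $C^4$-open condition.

Since $\chi(M)\ne0$, the dimension $n$ is even, so $\chi(G_p)=n$. By Poincaré–Hopf, a good metric has at least $|\chi(G)|=n|\chi(M)|$ zeros. Reversal of planes shows that half of them have $b>0$, and Theorem B applies to each of these.

It remains to prove density. Take a finite-dimensional space $\mathcal E$ of symmetric tensors whose 4-jets span at every point. For small $h\in\mathcal E$, consider
$$\Sigma=\{(h,\Pi):\Xi_{g+h}(\Pi)=0\}.$$
By Lemma 6(a,b), $\partial_h\Xi$ is onto. So $\Sigma$ is a manifold of dimension $\dim\mathcal E$, and $\Sigma\to G$ is a submersion.

On each fibre $\Sigma_\Pi$, the function $b\cdot\operatorname{disc}A$ is real analytic. It is non-zero on a dense subset, as three small perturbations show:

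1. Add $tW_0$ to the Weyl tensor. The discriminant is a polynomial in $t$ with non-zero leading coefficient.
2. Restore $v=0$ by a cubic perturbation.
3. Make $b\ne0$ by a quartic perturbation.

By Fubini, the zero set of this function is null in $\Sigma$, and so is its image in $\mathcal E$. By Sard's theorem, almost every $h$ is also a regular value of $\Sigma\to\mathcal E$, which means that $\Xi_{g+h}$ is transverse to zero. So $g+h$ is good for almost every small $h$. ∎

**Proof of Theorem A(2) for $n\ge4$.** At a zero of $\Xi$ with $A$ invertible, let $L$ be the derivative of $v$ along the local section $\{X=0\}$. The zero is transverse exactly when $L$ is invertible.

Start with any critical plane of $K|_{G_p}$. By Lemma 6, a small quadratic perturbation makes the eigenvalues of $A$ simple, and a cubic one makes $v=0$. The hyperplane in Lemma 6(c) contains invertible matrices, so a generic quartic perturbation makes $b\det L\ne0$.

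Cubic and quartic perturbations become $C^2$-small when cut off in a small ball. The resulting zero persists for nearby metrics, and Theorem B applies to it or to its reverse. ∎

## 5. Dimension three

Put $\nu=e_3=e_1\times e_2$. This identifies $G$ with the unit sphere bundle. On $N$, let $\theta^i=\langle e_i,dx\rangle$ and $\omega_{ij}=\langle\nabla e_i,e_j\rangle$. The form
$$\alpha=\kappa\theta^3+\omega_{23}$$
is the Poincaré–Cartan form of the total torsion functional of [M, KMS]. We check directly that $i_Zd\alpha=0$. The structure equations are
$$d\theta^3=\omega_{31}\wedge\theta^1+\omega_{32}\wedge\theta^2,\qquad d\omega_{23}=\langle R(\cdot,\cdot)e_2,e_3\rangle-\omega_{21}\wedge\omega_{31}.$$
With (3) they give
$$i_{\kappa Z}\,d(\kappa\theta^3)=P_{12}\theta^3-P_{13}\theta^2-\kappa\omega_{31}=-i_{\kappa Z}\,d\omega_{23}.$$

Here $W=0$, so $X=0$ and
$$v=\tfrac18\big(3Y(\nu,\nu)\nu-2(Y\nu)^\Pi\big).$$
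Apply Lemma 4 with $k=4$, $m=1$ and $\lambda=\theta^3$. It gives $h=\frac18Y(\nu,\nu)$.

In terms of the covector $\xi=\nu/r$, the form $r^{-1}\theta^3$ is the canonical form of $T^*M$. So the leading drift is the Hamiltonian field of
$$-\frac{Y(\xi,\xi)}{8|\xi|^5}.$$
At the centre of normal coordinates, $\dot\xi=\frac18r^3\zeta_\nu$. Consequently the vertical part of $F$ is $\frac18\zeta_\nu^\Pi$, and $b=\frac14\langle\zeta_\nu,\nu\rangle$. The zeros of $F$ are therefore exactly the solutions of (2), and $b=\mu/4$ there.

**Proof of Theorem C.** (1) By Lemma 3, a spiral into $p$ gives a non-empty $F$-invariant subset of $G_p$. On this subset $v=0$, that is, $Y\nu=0$.

If $Y_p\ne0$, its kernel has dimension at most one, because $Y$ is trace-free. The invariant set is then finite, so it consists of zeros of $F$. If $Y_p=0$, then $F$ is tangent to the sphere $G_p$ and again has a zero.

(2) Apply Lemma 2 with $w$ absent.

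(3) In (9), take $\xi=ce_1+se_3$ and $Se_2=se_1-ce_3$. This changes $(\nabla^{d-3}Y)(\nu,\nu)$ by
$$-c^2\xi^{\otimes(d-3)}.\tag{11}$$
By irreducibility, cubic perturbations change $Y_p$ by an arbitrary trace-free symmetric tensor. By (11), quartic ones change $\zeta_\nu$ by an arbitrary vector. So $(Y\nu,\zeta_\nu)\in\mathbb R^6$ depends submersively on the jet of $g$.

Since $\dim G=5$, parametric transversality gives a dense set of metrics for which $(Y\nu,\zeta_\nu)$ never vanishes and $(Y\nu,\zeta_\nu^\Pi)$ has transverse zeros. Both conditions are open. Now apply (1) and (2). ∎

**Proof of Theorem A(2) for $n=3$.** Cubic and quartic perturbations arrange (2) with $\mu\ne0$ and $Y|_\Pi$ invertible. By (11), a quintic perturbation adds $tI$ to $(\nabla^2Y)(\nu,\nu)|_{\Pi\times\Pi}$.

In the variables $(\delta\nu,x^\Pi,x_3)$, the Jacobian of $((Y\nu)^\Pi,\zeta_\nu^\Pi,Y(\nu,\nu))$ is then
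$$\begin{pmatrix}Y|_\Pi&*&*\\ *&tI+*&*\\0&0&\mu\end{pmatrix},$$
which is invertible for large $t$. So the solution of (2) persists for nearby metrics. All three perturbations can be cut off to be $C^2$-small. ∎

## 6. Attracting points

### Proof of Theorem D(1)

Work in a region of small $\varepsilon$ over a compact set. Let $T$ be the time-one map of $Z$. It preserves a measure $\mathsf m$ comparable to $\varepsilon^{-n/2-1}d\varepsilon\,d\mathrm{vol}_N$.

Suppose the spirals in question have positive measure. Then for some such region and some $\delta_1>0$, there is a set $\mathcal D$ of positive measure of their points whose forward orbits stay in the region and satisfy
$$\varepsilon(y)\ge\delta_1>\varepsilon(T^jy)\qquad(j\ge1).$$
The sets $T^j\mathcal D$ are disjoint.

Let $f=\psi(\varepsilon/\delta)$, where $\psi$ is smooth, equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Since $\dot\varepsilon=O(\varepsilon^3)$, the function $|f\circ T-f|$ is $O(\delta^2)$ and is supported in $\delta/2\le\varepsilon\le3\delta$.

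Let $B\subset M$ be an open set containing the limit points of these spirals. For each $y\in\mathcal D$ and all small $\delta$,
$$\sum_{j\ge0}\big(1_B|f\circ T-f|\big)(T^jy)\ge1.$$
Integrating over $\mathcal D$ and using Fatou's lemma gives
$$\mathsf m(\mathcal D)\le C\operatorname{vol}(B)\liminf_{\delta\to0}\delta^{2-n/2}.$$
For $n=3$ this is a contradiction. For $n=4$, shrink $B$ to the given point. ∎

### Proof of Theorem D(2)

**Step 1: an open condition for attraction.** Let $\Pi$ be a zero of $(X,v)$ that is a non-degenerate local extremum of $K|_{G_p}$. Use coordinates $(x,w)$ centred at $\Pi$ with $\{X=0\}=\{w=0\}$. Put
$$L=\partial_xv(0,0),\qquad B=\partial_wF^w(0,0),\qquad\Lambda=|K(x,w)-K(x,0)|.$$
The function $\Lambda$ is smooth, comparable to $|w|^2$, and satisfies $X\Lambda=0$.

Assume that $b(\Pi)>0$, that all eigenvalues of $L$ have negative real part, and that some smooth function $q$ satisfies
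$$F\Lambda+Xq\le-c|w|^2\quad\text{for }x=0\text{ and small }w,\tag{12}$$
with $c>0$.

The left side of (12) always vanishes on $w=0$. For nearby $x$ and nearby metrics, its linear term in $w$ is small. Since $A$ is invertible, that term can be cancelled by adding to $q$ a small function linear in $w$. Hence (12) extends to a full neighbourhood, with smaller $c$. The zero of $(X,v)$ is transverse, so all our assumptions are open in the metric.

Let $\|x\|^2$ be a quadratic Lyapunov function for $L$. For small $\eta>0$, put
$$\mathcal L=\eta\|x\|^2+\Lambda+\varepsilon q+\varepsilon^{1/2}.$$
This is comparable to $|x|^2+|w|^2+\varepsilon^{1/2}$. In the time $dt=\varepsilon^2d\tau$, equation (4) gives
$$x'=Lx+O(|x|^2+|w|+\varepsilon),\quad(\Lambda+\varepsilon q)'=F\Lambda+Xq+O(\varepsilon),\quad\varepsilon'=-\varepsilon(b+O(\varepsilon)).$$
So $\mathcal L'\le-c'\mathcal L$ near the origin, and every orbit starting with small $\mathcal L$ spirals into $p$. It suffices to construct one germ of a metric satisfying these assumptions.

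**Step 2: a symmetric 3-jet.** Put $k=n-2\ge3$, and write $x=(x',y)\in\Pi\oplus\mathbb R^k$ and $\partial_j=\partial/\partial y_j$. Let $\Gamma$ be generated by the sign changes of the $y_j$, together with their cyclic permutation combined with rotation of $\Pi$ by $2\pi/k$.

We consider $\Gamma$-invariant metrics $\delta+h_2+sh_3+h_4$, with $h_d$ homogeneous of degree $d$. The group $\Gamma$ fixes no non-zero vector in $T_\Pi G$, so $X$, $v$ and $F$ vanish at $\Pi$.

Describe nearby planes as the spans of $e_a+\sum_j\langle w_j,e_a\rangle\partial_j$, with $w_j\in\Pi$. The coordinate $w$ of Step 1 is this graph coordinate minus its value on $\{X=0\}$.

Choose $h_2$ invariant under $O(2)\times O(k)$, with curvature $\pm W_1$. Here $W_1$ is the diagonal Weyl tensor with sectional curvature $-1$ on $\Pi$, $1/k$ on mixed coordinate planes, and $-2/(k(k-1))$ on normal planes. By (10), on $x=0$ we have
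$$\Lambda=(1+\tfrac1k)|w|^2+O(|w|^4),\qquad X=\pm\lambda Jw+O(|w|^3),\qquad\lambda\ne0.\tag{13}$$

Let $f_1,\dots,f_k\in\Pi$ be unit vectors that $\Gamma$ permutes in the same way as the $y_j^2$. Put
$$T_j=\langle f_j,x'\rangle\delta_\Pi+x'\otimes Jf_j+Jf_j\otimes x',\qquad h_3=\sum_jy_j^2T_j+\sum_{i\ne j}u_{ij}(x')\,y_j^2\,dy_i^2,$$
with linear functions $u_{ij}$ to be chosen. We have $\sum T_j=0$, and
$$d_j:=\operatorname{div}T_j=f_j+3Jf_j,\qquad c_j:=(\partial_{e_1}T_j)e_2-(\partial_{e_2}T_j)e_1=f_j+Jf_j.$$
The only possibly non-zero components of the linearised Ricci tensor of $h_3$ are
$$\mathrm{Ric}_{jj}=-\operatorname{tr}T_j-\sum_i(u_{ij}+u_{ji}),\qquad\mathrm{Ric}_{aj}=y_j\,\partial_{e_a}\Big(\langle d_j,x'\rangle-\operatorname{tr}T_j-\sum_iu_{ij}\Big).$$
Making them vanish prescribes the row and column sums of $(u_{ij})$, both with total zero. For $k\ge3$ there is an off-diagonal matrix with these sums. Averaging over $\Gamma$ makes $h_3$ invariant.

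Thus $C(p)=0$ and $\nabla W(p)=\nabla R(p)$. The linearised curvature of $h_3$ satisfies
$$\langle R(e_a,\partial_j)\partial_j,e_b\rangle=-T_j(e_a,e_b),\qquad\langle R(e_1,e_2)e_a,\partial_j\rangle=-y_j\langle c_j,e_a\rangle.$$
For $s=1$, let $\mathcal N=\partial_xX$ and $\mathcal V=\partial_wv$ at $\Pi$, in graph coordinates. The definitions of $X$ and $v$, together with the sign symmetries, give
$$\mathcal N|_\Pi=0,\qquad(\mathcal N\partial_j)_i=\tfrac12\delta_{ij}c_j,\qquad\langle\mathcal Vw,\partial_j\rangle=\tfrac18\langle w_j,Jd_j-c_j\rangle=-\tfrac12\langle w_j,f_j\rangle.$$
In the last formula, $-c_j$ comes from varying the direction of differentiation in $v$, and $Jd_j$ from varying the pair $(e_1,e_2)$. Therefore
$$\operatorname{tr}(\mathcal VJ\mathcal N)=k/4\ne0.\tag{14}$$

**Step 3: making both traces negative.** Differentiating $v$ along $\{X=0\}$ gives $L=L_0-s^2\mathcal VA^{-1}\mathcal N$, where $L_0$ is the derivative at a fixed coordinate plane. By scaling, $L_0$ and $b$ are linear in $h_4$ plus quadratic in $h_2$. In particular they do not depend on $s$.

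By Lemma 6(c), the quantity
$$\ell=\operatorname{tr}L-\tfrac12(8-n)b$$
does not depend on $h_4\in\mathcal H$. By (13) and (14), we can choose the sign of $h_2$ and a large $s$ so that $\ell<0$.

By Lemma 6(c) and averaging, a $\Gamma$-invariant $h_4\in\mathcal H$ gives $b$ any prescribed value. Choose $b$ slightly larger than $-\ell/2>0$. Since $F(\Pi)=0$, identity (5) reads $\operatorname{tr}L+\operatorname{tr}B=\frac12(4-n)b$. Hence
$$\operatorname{tr}B=-2b-\ell<0.$$
Also $\operatorname{tr}L$ is close to $\frac14(n-4)\ell$, which is negative because $n\ge5$.

A quadratic form in $w$ that is invariant under both $\Gamma$ and $J$ is a multiple of $|w|^2$. So the $J$-invariant part of $\langle Bw,w\rangle$ is negative definite.

**Step 4: stabilising $L$.** A matrix of negative trace can be made stable by adding a skew matrix [CDI]. To see this, choose an orthonormal basis in which all diagonal entries of $L$ are equal. Then add a large block-diagonal skew matrix with simple spectrum. The real parts of all eigenvalues approach $\operatorname{tr}L/n$.

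By Lemma 6(c), every skew matrix equals $L_h$ for some $h\in\mathcal H$, and then $b_h=0$. We must control the accompanying change $B_h$ of $B$, which is linear in $h$ by Proposition 5.

Let $O(2)\times O(k)$ act on $\mathcal H$ by the natural action multiplied by the determinant of the $O(2)$ factor. By Proposition 5, the maps $h\mapsto L_h$ and $h\mapsto B_h$ are equivariant. Choose an equivariant right inverse of $h\mapsto L_h$ on
$$\mathfrak{so}(n)=\textstyle\bigwedge^2\Pi\oplus(\Pi\otimes\mathbb R^k)\oplus\bigwedge^2\mathbb R^k.$$
This module has no irreducible summand in common with
$$S^2(\Pi\otimes\mathbb R^k)=(S^2\Pi\otimes S^2\mathbb R^k)\oplus\big(\textstyle\bigwedge^2\Pi\otimes\bigwedge^2\mathbb R^k\big).$$
So we can stabilise $L$ without changing $b$ or the symmetric part of $B$.

For the resulting metric, (13) still holds. On $x=0$ we have
$$F\Lambda=2(1+\tfrac1k)\langle F^w(0)+Bw,w\rangle+O(|w|^3),\qquad Xq=\pm\lambda\,dq(Jw)+O(|w|^3).$$
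A polynomial $q$ of degree two cancels the linear term and the part of the quadratic term that is not $J$-invariant. What remains is negative definite, so (12) holds. ∎

## 7. Chains: proof of Theorem E

**The chain equation.** Fix a contact form $\theta$ with positive Levi form. In this section $R$ and $A$ denote the Webster curvature and torsion. On the circle bundle $N\to M$ of unitary admissible coframes,
$$d\theta=i\theta^1\wedge\theta^{\bar1},\qquad d\theta^1=\theta^1\wedge\omega+A\,\theta\wedge\theta^{\bar1},\qquad\bar\omega=-\omega.$$
By Lee [L], the Fefferman metric is
$$2\theta^1\cdot\theta^{\bar1}+4\theta\cdot\sigma,\qquad\sigma=\tfrac13\big(d\gamma+i\omega-\tfrac14R\theta\big),$$
where $\gamma$ is the fibre coordinate. The form $d\sigma$ descends to $M$. Write $2d\sigma=is_2\,\theta^1\wedge\theta^{\bar1}+(s_3\theta^1+\bar s_3\theta^{\bar1})\wedge\theta$.

Chains are the projections of null geodesics that are transverse to $H$. Normalise a null vector by $\theta=1$, and choose the coframe so that its $\theta^1$-component is $1/r>0$. Its dual covector is
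$$\alpha=-r^{-2}\theta+r^{-1}(\theta^1+\theta^{\bar1})+2\sigma.$$
So chains are the characteristics of $d\alpha$. Solving $i_Zd\alpha=0$ gives
$$\theta(Z)=r^2,\qquad\theta^1(Z)=r,\qquad\Big(\frac{dr}r+\omega\Big)(Z)=i+r^2(\bar A-is_2)-r^3s_3.$$
Thus $Z$ is a field as in Section 2, with $Q=M$. Along a spiralling chain $r\to0$, by the compactness argument used in Section 1.

Lemma 1 uses only brackets and circle averages. So the Taylor coefficients of the reduced field are universal polynomials in $R$, $A$, $\bar A$ and their covariant derivatives. Let $k$ be the least degree in which the reduced field is non-zero for some $(M,\theta)$, and let $V$ be the term of that degree. The number $k$ is even, or possibly infinite. We show that $k=8$.

**The leading term is CR invariant.** Let $\Psi$ be the first return map to a local hypersurface transverse to $\partial_\varphi$. For a smooth function $f=r^j(f_0+O(r))$ with $f_0\in C^\infty(M)$, Lemma 1 gives
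$$f\circ\Psi-f=2\pi V(r^jf_0)+O(r^{j+k+1}).\tag{15}$$
The left side depends only on the oriented chains.

Under $\hat\theta=e^\Upsilon\theta$ we have $\hat\theta^1=e^{\Upsilon/2}(\theta^1+i\Upsilon^1\theta)$. The induced change of variables is smooth at $r=0$. It shifts the phase by $O(r)$ and has $\hat r=e^{\Upsilon/2}r(1+O(r))$. By (15), $V$ is independent of $\theta$ under the identification $\hat r=e^{\Upsilon/2}r$.

**We have $k\ge8$.** Lemma 4 gives a function $h$ on $M$ with
$$i_V\,d(-r^{-2}\theta)=d(r^{k-2}h),\qquad(k-2)r^kh=-2\theta(V).\tag{16}$$
Suppose $k=2$. Under a constant rescaling $\theta\mapsto c^2\theta$, the polynomial $r^{-2}\theta^1(V)$ scales by $c^{-1}$. Since $R$ and $A$ already scale by $c^{-2}$, it must vanish. Then (16) gives $dh|_H=0$, so $h$ is locally constant and $V=0$. This contradicts the definition of $k$.

For $k\ge4$, (16) shows that $h$ is a non-zero polynomial CR invariant with $\hat h=e^{-w\Upsilon}h$, where $w=(k-2)/2$. Graham [G] proved that in dimension three there are no such invariants for $w=1,2$, and that those with $w=3$ are the multiples of $\mathcal O$. His theorem applies to abstract CR structures, since every finite jet is realised by an analytic hypersurface. Hence $k\ge8$.

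**We have $k\le8$.** Let $(\sqrt{2m},\psi)$ be polar coordinates in the plane. On $\mathbb R^2\times\mathbb R_u$, take the smooth structure
$$\theta=du+m\,d\psi,\qquad2\theta^1\cdot\theta^{\bar1}=\frac{dm^2}f+f\,d\psi^2,\qquad f=2m+m^4.$$
Here $\omega=\frac i2f'd\psi$ and $R=-\frac12f''$. By [CMMM], chains are the extremals of the Kropina Lagrangian, which up to a total derivative is
$$\frac{\dot m^2/f+f\dot\psi^2}{2q}-\frac{f'\dot\psi}3+\frac{f''q}{12},\qquad q=\dot u+m\dot\psi.$$
For constant $m$ and $q$, with $\dot\psi=1$, the Euler–Lagrange equations reduce to
$$f-f'q+\tfrac12f''q^2-\tfrac16f'''q^3=0,\qquad\text{that is,}\qquad f(m-q)=q^4.$$
There is a solution with $m-q\sim\frac12m^4$ as $m\to0$. It has $r^2=2q^2/f\sim m$. In one revolution, $u$ changes by $2\pi(q-m)\sim-\pi r^8$. If the reduced field were $O(r^9)$, this change would be $O(r^9)$. So $k\le8$.

**Conclusion.** We have shown that $k=8$ and $h=c_0\mathcal O$, with a universal constant $c_0\ne0$. Write $V=r^8(F+\beta\,r\partial_r)$, and let $T$ be the Reeb field. Equation (16) becomes
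$$\theta(F)=-3h,\qquad(i_Fd\theta)|_H=-dh|_H,\qquad\beta=\tfrac12Th.$$
So $F(p)=0$ exactly when $\mathcal O(p)=0$ and $d\mathcal O|_{H_p}=0$. At such a point, $\beta(p)\ne0$ exactly when $d\mathcal O_p\ne0$. Lemma 3 gives the necessary condition, and Lemma 2 with $w$ absent gives the converse. ∎

## References

[AB] L. Asselle, G. Benedetti, *Normal forms for strong magnetic systems on surfaces: trapping regions and rigidity of Zoll systems*, arXiv:2003.09141.

[BE] T. N. Bailey, M. G. Eastwood, *Conformal circles and parametrizations of curves in conformal manifolds*, Proc. Amer. Math. Soc. 108 (1990).

[CDT] P. Cameron, M. Dunajski, P. Tod, *Conformal geodesics cannot spiral*, arXiv:2205.07978; *Erratum*, arXiv:2601.21201.

[CMMM] J.-H. Cheng, T. Marugame, V. S. Matveev, R. Montgomery, *Chains in CR geometry as geodesics of a Kropina metric*, arXiv:1806.01877.

[CDI] H. Crauel, T. Damm, A. Ilchmann, *Stabilization of linear systems by rotation*, J. Differential Equations 234 (2007).

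[CE] S. N. Curry, P. Ebenfelt, *Bounded strictly pseudoconvex domains in $\mathbb C^2$ with obstruction flat boundary*, arXiv:1803.09053.

[Fa] F. A. Farris, *Spiralling chains in CR manifolds*, Ph.D. thesis, MIT, 1981.

[F] C. Fefferman, *Monge–Ampère equations, the Bergman kernel, and geometry of pseudoconvex domains*, Ann. of Math. 103 (1976); correction, 104 (1976).

[G] C. R. Graham, *Scalar boundary invariants and the Bergman kernel*, in Complex Analysis II, Lecture Notes in Math. 1276, Springer, 1987.

[K] W. Kamiński, *Spiraling conformal geodesics*, arXiv:2509.00606.

[KMS] B. Kruglikov, V. S. Matveev, W. Steneker, *Variationality of conformal geodesics in dimension 3*, Anal. Math. Phys. (2025).

[Kr] M. Kruskal, *Asymptotic theory of Hamiltonian and other systems with all solutions nearly periodic*, J. Math. Phys. 3 (1962).

[L] J. M. Lee, *The Fefferman metric and pseudohermitian invariants*, Trans. Amer. Math. Soc. 296 (1986).

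[M] T. Marugame, *The Fefferman metric for twistor CR manifolds and conformal geodesics in dimension three*, SIGMA 21 (2025), 090; arXiv:2411.18961.

[T] P. Tod, *Some examples of the behaviour of conformal geodesics*, arXiv:1204.6151.
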